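# Light plane spanners with local routing: a short proof via staircases

Claude

*Autonomous unpublished manuscript*

## Abstract

Ashvinkumar, Gudmundsson, Levcopoulos, Nilsson and van Renssen proved that every planar point set has a plane spanner of bounded degree and low weight that admits competitive local routing. Their proof relies on difficult stretch and routing bounds for the Delaunay triangulation. We give a short, self-contained proof with better constants. It rests on one elementary lemma: in triangular coordinates, the Pareto-minimal points of a half-plane form a monotone path in the empty-triangle graph, and this path can be followed locally.

## 1. Introduction

Let $V$ be a set of $n\ge2$ points in the plane. Edges are straight segments, $|\cdot|$ is Euclidean length, and $\operatorname{wt}$ is the total length of a graph or walk. A graph on $V$ has *stretch* at most $\lambda$ if every pair $s,t\in V$ is joined by a path of length at most $\lambda|st|$.

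We use the routing model of [1]. A deterministic *1-local* algorithm forwards a message using only the coordinates of the source, the target, the current vertex and its neighbours, a table stored at the current vertex, and a rewritable header (its *memory*). Its *routing ratio* is at most $\rho$ if every message from $s$ to $t$ arrives after travelling at most $\rho|st|$. The tables in [1] have $O(1)$ words, which hold flags and endpoints of deleted edges. Our words hold only flags, points of $V$, and three coordinate axes. Running times refer to the real RAM.

### Previous results

**Theorem A** (Ashvinkumar et al. [1]). *Let $0<\theta<\pi/2$ and $r>0$. Put $\mu=\max(\pi/2,\ \pi\sin(\theta/2)+1)$ and $\tau=1.998\mu$. In $O(n\log n)$ time one can construct a plane graph on $V$ with degree at most $5\lceil2\pi/\theta\rceil$, stretch at most $(1+1/r)\tau$, and weight at most $(2r+1)\tau\operatorname{wt}(\mathrm{MST}(V))$. It admits a deterministic 1-local $O(1)$-memory routing algorithm with ratio at most $5.90(1+1/r)\mu$.*

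The proof in [1] is the only one I know. It uses Xia's bound of $1.998$ on the stretch of the Delaunay triangulation [14] and a path lemma of Dobkin, Friedman and Supowit [9]. It also uses the $5.90$-competitive Delaunay routing algorithm of Bonichon et al. [3], whose analysis must be reopened because only a relaxed version of that algorithm is simulated. A recent computer-assisted preprint [12] lowers $1.998$ to $1.5949$, which improves $\tau$ accordingly.

Bose et al. [7] obtained routing ratio $15/\sqrt3$ on bounded-degree subgraphs of the Delaunay graph defined by equilateral triangles, with no weight bound. The authors of [1] suggest extending that work. However, the stretch bound for those subgraphs is $6$, whereas $\tau$ can be below $3.14$.

### The result

**Theorem 1.** *Fix an integer $k\ge1$, put $\gamma=1+2/k$, and let $r>0$. In $O(n\log n)$ time one can construct a plane graph $G$ on $V$, with tables of $O(k)$ words per vertex, such that:*

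1. *$G$ has degree at most $3k+9$;*
2. *$G$ has stretch at most $2\gamma(1+1/r)$;*
3. *$\operatorname{wt}(G)\le2\gamma(2r+1)\operatorname{wt}(\mathrm{MST}(V))$;*
4. *$G$ admits a deterministic 1-local $O(1)$-memory routing algorithm with ratio at most $\frac5{\sqrt3}\gamma(1+1/r)$.*

**The case $k=4$ implies Theorem A for every $\theta$.** Indeed, $\mu\ge\pi/2$ and $\lceil2\pi/\theta\rceil\ge5$, so
$$3k+9=21<5\lceil2\pi/\theta\rceil,\qquad 2\gamma=3<\tau,\qquad \tfrac5{\sqrt3}\gamma<4.34<9.26<5.90\mu .$$

Theorem 1 even gives Theorem A with $1.998$ replaced by $5/\pi<1.592$, so it also covers the improvement from [12]. For $\theta\ge\pi/3$, take $k=4$ and use $\mu\ge1+\pi/2$. For $\theta<\pi/3$, take $k=8$; then the degree is at most $33<35\le5\lceil2\pi/\theta\rceil$, and $2\gamma=5/2\le5\mu/\pi$.

### What is new and what is borrowed

The contribution is a proof of Theorem A, with the improved constants above, that assumes no theorem about spanners, routing or Delaunay triangulations. Two steps make this possible.

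- **Lemma 3** treats paths as sets of Pareto-minimal points. It gives at once the routing paths, their lengths, a local rule for following them, and the paths needed to reduce the degree.
- **Lemma 5** reduces the degree at a loss of only $1+2/k$. It simulates the route move for move, so no relaxed algorithm needs analysis.

The other ingredients are known, and we prove them in the form we need.

- The underlying graph and its stretch $2$ are due to Chew [8]. Its description by cones is from [4], and the planarity argument follows Schnyder [13].
- The route in Section 3, with its ratios $2$ and $5/\sqrt3$, is essentially that of Bose et al. [7], in the two-phase form of Bose, De Carufel and Devillers [6]. Their "side paths" are defined through the triangles crossed by a line. We take a property they derive for these paths as our definition.
- Keeping a shortest edge in a cone, together with a path through the other neighbours, appears in [1, 5]. The norm below and its use on monotone paths appear in [10].
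- Section 5 is the pruning of Levcopoulos and Lingas [11], used for routing as in [1]. We present it with a dual tree, as Klein does [15], and with a face count in the style of [2].

Beyond basic data structures, we use only two textbook facts about a connected plane graph. Each face is bounded by one closed walk, and the edges outside a spanning tree correspond to a spanning tree of the dual graph.

## 2. Empty triangles and staircases

Take vectors $d_1,d_2,d_3$ of length $2/\sqrt3$ at mutual angles of $120^\circ$. Give each point $x$ the coordinates $x_i=\langle x,d_i\rangle$. Then $x_1+x_2+x_3=0$ and $|x|^2=\frac12\sum x_i^2$. We choose the axes so that no two points of $V$ agree in any coordinate (see Section 6). Throughout, $\{i,j,l\}=\{1,2,3\}$.

Put $\|x\|=\max_i|x_i|$. Up to sign and order, the coordinates of $x$ are $(a+b,-a,-b)$ with $a,b\ge0$, and then $|x|^2=a^2+ab+b^2$. Together with $|d_i-d_j|=2$, this gives
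$$|x|\le\|x\|\le|x_j|+|x_l|,\qquad |x_i|\le\tfrac2{\sqrt3}|x|,\qquad |x_i-x_j|\le2|x|. \tag{1}$$
The *cost* of a walk is its length in the norm $\|\cdot\|$. By (1), cost is an upper bound on Euclidean length.

For distinct $u,v\in V$, consider the equilateral triangle
$$\Delta(u,v)=\{x:\ x_i\le\max(u_i,v_i)\text{ for }i=1,2,3\}.$$
Let $D$ be the graph on $V$ in which $uv$ is an edge when $\Delta(u,v)$ contains no third vertex.

**Lemma 2.** *$D$ is plane.*

*Proof.* An edge lies in its triangle, so it contains no third vertex. It remains to separate two edges $uv$ and $u'v'$ with four distinct ends. In each of the three coordinates, one of the four ends is largest. One of the edges, say $u'v'$, supplies the largest end for at most one index $i$. Since $u'\notin\Delta(u,v)$, it exceeds both $u$ and $v$ in some coordinate, which must be the $i$th. The same holds for $v'$. So a line $x_i=\text{const}$ separates the edges. ∎

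Define the cone
$$C_i(u)=\{x:\ x_j<u_j,\ x_l<u_l\}.$$
If it contains vertices, the one with least $x_i$ is the *$i$-parent* $p_i(u)$, and $u$ is an *$i$-child* of that vertex.

Of any two vertices, one lies in a cone of the other. If $v\in C_i(u)$, the vertices of $\Delta(u,v)$ other than $u$ are those of $C_i(u)$ with $x_i\le v_i$. Hence the edges of $D$ are exactly the child–parent pairs. A move to the $i$-parent decreases $x_j$ and $x_l$, and its cost equals the increase in $x_i$.

For real $c$, define the *staircase*
$$S_i(c)=\{u\in V:\ u_i\le c,\text{ and }C_i(u)\text{ contains no vertex with }x_i\le c\}.$$
These are the vertices that are Pareto-minimal in $(x_j,x_l)$ among those with $x_i\le c$. Ordering them by increasing $x_j$ therefore orders them by decreasing $x_l$. Every vertex $t$ lies on $S_i(t_i)$.

**Lemma 3 (staircase lemma).** *Order $S_i(c)$ by increasing $x_j$.*

*(a) $S_i(c)$ is a path in $D$. Its subpath between any two members $u,v$ costs at most $|u_j-v_j|+|u_l-v_l|$.*

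*(b) Suppose $u$ has a successor on this path. If $u$ has $l$-children with $x_i\le c$, the successor is the one among them with largest $x_i$. Otherwise it is $p_j(u)$.*

*(c) The $i$-children of any vertex form a subpath of some staircase $S_i(c')$.*

*Proof.* Let $v$ be the successor of $u$, so $v_j>u_j$ and $v_l<u_l$. We claim that
$$v\text{ minimises }x_j\text{ over }Q=\{x\in V:\ x_i\le c,\ x_l<u_l\}. \tag{2}$$
The minimiser $y$ lies on $S_i(c)$, because a vertex of $C_i(y)$ with $x_i\le c$ would be in $Q$ and have smaller $x_j$. It comes after $u$ since $y_l<u_l$. It does not come after $v$ since $v\in Q$. Thus $y=v$.

(a) A third vertex in $\Delta(u,v)$ would lie in $Q$ and have $x_j<v_j$, contradicting (2). So consecutive members are adjacent in $D$. The cost bound follows by summing $\|x\|\le|x_j|+|x_l|$ over the edges, since both coordinates are monotone along the path.

(b) As $uv$ is an edge, $v=p_j(u)$ if $v_i<u_i$, and $v$ is an $l$-child of $u$ if $v_i>u_i$. Suppose $y\ne v$ is an $l$-child of $u$ with $y_i\le c$. Then $y\in Q$, so $v_j<y_j$. Also $v_l<u_l$. Since $v\notin\Delta(u,y)$, we must have $v_i>\max(u_i,y_i)$. So $v$ is an $l$-child with larger $x_i$ than $y$.

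(c) Given a vertex $u$, choose $c'<u_i$ so that no vertex has $c'<x_i<u_i$. The $i$-children of $u$ are exactly the members of $S_i(c')$ with $x_j>u_j$ and $x_l>u_l$. The first condition selects a suffix of the path, and the second a prefix. ∎

## 3. The route in $D$

To go from $s$ to $t$, we follow parents to a staircase through $t$, and then follow that staircase. Put $z=t-s$. Either one or two coordinates of $z$ are positive.

**Case A: one is positive, say $z_1$.** Then $t\in C_1(s)$. While $t$ lies in the cone $C_1$ of the current vertex, move to the 1-parent. Let $w$ be the vertex reached, so $w_1\le t_1$. If $w\ne t$, then $t\notin C_1(w)$ lets us name the other two indices so that $w_2<t_2$. Follow $S_2(t_2)$ from $w$ to $t$.

**Case B: two are positive, say $0<z_1\le z_2$.** While the current vertex has a 1-parent with $x_1\le t_1$, move to it. From the vertex $w$ reached, follow $S_1(t_1)$ to $t$.

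**Lemma 4.** *The route is well defined. It costs at most $2|st|$ in Case A and at most $\frac5{\sqrt3}|st|$ in Case B.*

*Proof.* The first phase ends because $x_1$ increases. It costs $w_1-s_1$, and we have $w_2\le s_2$ and $w_3\le s_3$.

*Case A.* If $w=t$, the cost is $z_1\le2|z|$. Otherwise let $u$ be the vertex visited just before $w$. A vertex of $C_2(w)$ with $x_2\le t_2$ would satisfy $x_1<w_1$, $x_3<w_3$ and $x_2\le t_2<u_2$. It would thus be a third vertex in $\Delta(u,w)$. Hence $w\in S_2(t_2)$.

Since $w_1<t_1$ and $w_2<t_2$, we have $w_3>t_3$. By Lemma 3(a) and (1), the total cost is at most
$$(w_1-s_1)+(t_1-w_1)+(w_3-t_3)\le z_1-z_3\le2|z|.$$

*Case B.* The stopping rule says that $w\in S_1(t_1)$. From $w_2\le s_2<t_2$ and $w_1\le t_1$ we get
$$0<t_2-w_2\le w_3-t_3\le|z_3|.$$
Also $z_1\le\frac12(z_1+z_2)=\frac12|z_3|$. By Lemma 3(a) and (1), the total cost is at most
$$z_1+2|z_3|\le\tfrac52|z_3|\le\tfrac5{\sqrt3}|z|.\qquad∎$$

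To follow $S_i(t_i)$ from $w$ towards $t$, choose $j\ne i$ with $w_j<t_j$ and apply Lemma 3(b) repeatedly. So, apart from comparing coordinates of $t$, the current vertex and its parents, the route needs only two operations.

- **Up:** move to a specified parent.
- **Down:** among the $l$-children with $x_i\le c$, move to the one with largest $x_i$, or report that there is none.

## 4. Bounding the degree

Fix a vertex $u$ and an index $i$. For an $i$-child $v$ of $u$, put
$$a_v=v_j-u_j,\qquad b_v=v_l-u_l,\qquad \sigma_v=\frac{b_v}{a_v+b_v}.$$
Here $a_v,b_v>0$ and $a_v+b_v=\|v-u\|$. By Lemma 3(c), the $i$-children form a path in $D$ along which $a_v$ increases and $b_v$ decreases. So $\sigma_v\in(0,1)$ decreases along it.

Cut this path into at most $k$ subpaths, called *blocks*, according to the value of $\lfloor k\sigma_v\rfloor$. In each block choose a vertex $h$ minimising $\|h-u\|$, and call it the *hub*.

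Let $H\subseteq D$ consist, over all $u$ and $i$, of the block paths and the edges from $u$ to the hubs of its blocks. The *detour* of the edge from $u$ to a child $v$ goes from $u$ to the hub of $v$'s block, and then along the block to $v$.

**Lemma 5.** *$H$ has degree at most $3k+9$. The detour of an edge $uv$ of $D$ costs at most $\gamma\|v-u\|$. With tables of $O(k)$ words and $O(1)$ memory, Up and Down can be performed locally in $H$ by traversing exactly the corresponding detour.*

*Proof. Degree.* A vertex lies in at most three blocks, one for each parent. Each gives it at most two path edges and one edge to the parent. It also has at most $3k$ edges to hubs among its own children.

*Cost.* Let $h$ be the hub of $v$'s block. Exchanging $j$ and $l$ replaces $\sigma$ by $1-\sigma$ and so preserves $|\sigma_h-\sigma_v|\le1/k$. We may therefore assume $a_h\le a_v$ and $b_h\ge b_v$. By Lemma 3(a), the detour costs at most
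$$(a_h+b_h)+(a_v-a_h)+(b_h-b_v)=\|v-u\|+2(b_h-b_v).$$
Since $\|h-u\|\le\|v-u\|$,
$$b_h-b_v=\sigma_h\|h-u\|-\sigma_v\|v-u\|\le(\sigma_h-\sigma_v)\|v-u\|\le\|v-u\|/k.$$

*Locality.* Each vertex stores the axes and its parents. For each block containing it, it stores the hub and its own neighbours in the block. For each block of its children, it stores the hub and the two ends. The header records the current operation and its parameters.

For Up, walk along the block to the hub, and then take the edge to the parent. The direction is found by comparing a coordinate with that of the hub.

For Down, orient the path of $l$-children by increasing $x_i$. The required child lies in the last block whose first vertex has $x_i\le c$. The current vertex finds this block in its table, or sees that there is none. Go to the hub of the block. Step backward while the current vertex has $x_i>c$. Step forward while the block has a next vertex and that vertex has $x_i\le c$. At most one of these two loops makes a move, so the walk is exactly the detour. ∎

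By Lemmas 4 and 5, $H$ admits local routing with ratio at most $\frac5{\sqrt3}\gamma$. For every pair of vertices, one of the two directions falls under Case A. Hence $H$ has stretch at most $2\gamma$, and in particular it is connected.

## 5. Bounding the weight

Let $G$ be a subgraph of a plane graph $H$, and let $uv$ be an edge of $H$ missing from $G$. The *clockwise walk* for $(u,v)$ starts at $u$ as if it had just arrived from $v$. It always leaves along the next edge of $G$ clockwise from the edge of arrival, and it stops on reaching $v$. The *counterclockwise walk* is defined likewise. Both are local, since the header need only hold $v$, the previous vertex and the orientation.

**Lemma 6.** *Let $H$ be a connected plane graph on $V$ with a spanning tree $T$, and let $r>0$. In $O(n\log n)$ time one can find a graph $G$ with $T\subseteq G\subseteq H$ and $\operatorname{wt}(G)\le(2r+1)\operatorname{wt}(T)$. In the same time one can find, for each deleted edge $uv$ taken in either direction, an orientation whose walk reaches $v$ within length $(1+1/r)|uv|$.*

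*Proof.* The edges outside $T$ form a spanning tree of the dual of $H$. Root it at the outer face. Each edge outside $T$ is then the edge $e_F$ joining exactly one bounded face $F$ to its parent in the dual tree. Starting from $H$, process the bounded faces from the leaves upward. At the turn of $F$ we decide, once and for all, whether to delete $e=e_F$.

At that moment, the face $\widehat F$ of the current graph that contains $F$ consists of $F$ and some of its descendants. The current graph contains $T$, so $\widehat F$ is bounded by one closed walk. This walk uses $e$ exactly once, because the parent of $F$ lies on the other side of $e$. Let $W_e$ be the rest of the walk, which joins the ends of $e$. The rule is:
$$\text{delete }e\quad\text{if and only if}\quad\operatorname{wt}(W_e)\le(1+1/r)|e|.$$
Let $G$ be the final graph.

*Walks.* Every edge of $W_e$ is in $T$ or has already been examined and kept. So $W_e$ survives in $G$. Consecutive edges of a face boundary are consecutive around their common vertex, and deleting other edges preserves this. Thus, if $e$ is deleted, the walk from either end that keeps to the side of $F$ follows $W_e$ until it first meets the other end.

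*Weight.* Let $K$ be the set of kept edges outside $T$. If $e=e_F\in K$, then $\widehat F$ is a face of $G$, and its boundary walk has length $|e|+\operatorname{wt}(W_e)>(2+1/r)|e|$. Different edges of $K$ give different faces, since $F$ is the highest face of the dual tree inside $\widehat F$. The boundary walks of all faces of $G$ have total length $2\operatorname{wt}(G)$. Therefore
$$(2+1/r)\operatorname{wt}(K)\le2\operatorname{wt}(T)+2\operatorname{wt}(K),$$
that is, $\operatorname{wt}(K)\le2r\operatorname{wt}(T)$.

*Time.* Sort the edges around each vertex to obtain the faces, their boundary lengths and the dual tree. Each decision then takes constant time, because deleting $e$ just adds $\operatorname{wt}(W_e)-|e|$ to the boundary length recorded for the parent face. ∎

## 6. Proof of Theorem 1

Apply Lemma 6 to the graph $H$ of Section 4 and a minimum spanning tree $T$ of $H$.

**Planarity, degree and stretch.** Since $G\subseteq H\subseteq D$, the graph $G$ is plane and has degree at most $3k+9$. The stretch of $H$ is at most $2\gamma$, and Lemma 6 multiplies it by at most $1+1/r$.

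**Weight.** Replace each edge of $\mathrm{MST}(V)$ by a shortest path in $H$. The union is a connected spanning subgraph of $H$, so $\operatorname{wt}(T)\le2\gamma\operatorname{wt}(\mathrm{MST}(V))$. Lemma 6 now gives the bound.

**Routing.** Each vertex stores its table from Lemma 5. For each incident edge of $H$ missing from $G$, it also stores the other end and the orientation from Lemma 6. This is $O(k)$ words in total.

Run the routing algorithm for $H$. When it asks for a deleted edge, suspend it, take the walk of Lemma 6, and resume at the other end. These walks use only edges of $G$, so suspensions are never nested. The header holds the case, phase and index names of Section 3, one Up or Down operation, and the state of one walk. This is $O(1)$ words. The distance travelled is at most $(1+1/r)\cdot\gamma\cdot\frac5{\sqrt3}|st|$.

**Choice of axes.** Start with any axes. By sorting, find the smallest nonzero value $\delta$ and the largest value $R$ of $|u_i-v_i|$ over all $u,v\in V$ and all $i$. By (1), $V$ has diameter at most $R$. Rotate the axes by $\alpha=\arctan(\delta/(2R))$. Each difference $u_i-v_i$ changes by at most $\frac2{\sqrt3}R\alpha<\delta$, so nonzero differences stay nonzero. A zero difference with $u\ne v$ means that $u-v\perp d_i$, which no longer holds after the rotation. So no general-position assumption on $V$ is needed.

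**Construction time.** To find all $i$-parents, insert the vertices by increasing $x_j$ into a balanced search tree keyed by $x_l$ that maintains subtree minima of $x_i$. Just before $u$ is inserted, $p_i(u)$ is the vertex of least $x_i$ among those with key below $u_l$, and it is found in $O(\log n)$ time. There are at most $3n$ child–parent pairs. Sorting the children, forming the blocks, computing $T$, applying Lemma 6 and filling the tables therefore take $O(n\log n)$ time in total. ∎

## References

1. V. Ashvinkumar, J. Gudmundsson, C. Levcopoulos, B. J. Nilsson, A. van Renssen. Local routing in sparse and lightweight geometric graphs. *ISAAC 2019*, LIPIcs 149, 30:1–30:13. arXiv:1909.10215.
2. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9 (1993), 81–100.
3. N. Bonichon, P. Bose, J.-L. De Carufel, L. Perković, A. van Renssen. Upper and lower bounds for online routing on Delaunay triangulations. *Discrete Comput. Geom.* 58 (2017), 482–504.
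4. N. Bonichon, C. Gavoille, N. Hanusse, D. Ilcinkas. Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces. *WG 2010*, 266–278.
5. N. Bonichon, C. Gavoille, N. Hanusse, L. Perković. Plane spanners of maximum degree six. *ICALP 2010*.
6. P. Bose, J.-L. De Carufel, O. Devillers. Expected complexity of routing in $\Theta_6$ and half-$\Theta_6$ graphs. arXiv:1910.14289.
7. P. Bose, R. Fagerberg, A. van Renssen, S. Verdonschot. Optimal local routing on Delaunay triangulations defined by empty equilateral triangles. *SIAM J. Comput.* 44 (2015). arXiv:1409.6397.
8. L. P. Chew. There are planar graphs almost as good as the complete graph. *J. Comput. System Sci.* 39 (1989).
9. D. Dobkin, S. Friedman, K. Supowit. Delaunay graphs are almost as good as complete graphs. *Discrete Comput. Geom.* 5 (1990).
10. I. Kanj, L. Perković, D. Türkoğlu. Degree four plane spanners: simpler and better. arXiv:1603.03818.
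11. C. Levcopoulos, A. Lingas. There are planar graphs almost as good as the complete graphs and almost as cheap as minimum spanning trees. *Algorithmica* 8 (1992).
12. G. Mo, K. Cheng, H. Ding. The stretch factor of planar Delaunay triangulations is nearly determined. arXiv:2609.07979 (2026).
13. W. Schnyder. Embedding planar graphs on the grid. *SODA 1990*.
14. G. Xia. The stretch factor of the Delaunay triangulation is less than 1.998. *SIAM J. Comput.* 42 (2013). arXiv:1103.4361.
15. P. N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. *SIAM J. Comput.* 37 (2008).
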